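\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[totalwidth=15cm,totalheight=22cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}^1}
\newcommand{\PSL}{\mathrm{PSL}(2,\C)}
\newcommand{\QF}{\mathrm{QF}}
\newcommand{\HQD}{\mathrm{HQD}}
\newcommand{\Schw}{\mathrm{Schw}}
\newcommand{\T}{\mathcal T}
\newcommand{\wS}{\widetilde S}
\newcommand{\oS}{\overline S}
\newcommand{\cb}{\overline{c_2}}
\newcommand{\zb}{\overline z}
\newcommand{\inner}[1]{\langle #1\rangle}

\begin{document}

\title[A short proof of the metric model for $\QF(S)$]{A short proof of the metric model for quasi-Fuchsian space}
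\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
El Emam proved that adding small holomorphic quadratic differentials $q$ to a Bers metric produces Bers metrics, changes the Schwarzian by $-q/2$, and locally parametrizes a Bers slice. We give a short proof based on one scalar function: the pre-Schwarzian of one developing map, computed in a chart that puts the other at infinity. The proof needs no theory of complex metrics and gives the exact range of $q$. El Emam's theorems on the holomorphic extension of the Weil--Petersson metric and on balls in the Bers embedding follow quickly.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a closed, connected, oriented surface $S$ whose genus is at least two, and write $\oS$ for $S$ with the orientation reversed. In \cite{El23}, El Emam describes the quasi-Fuchsian space $\QF(S)$ by means of the Bers metrics of \cite{BE22}, which are complex-valued analogues of hyperbolic metrics. The main result of that paper (Theorems A and B there, and Theorem 4.1 in the general form) says that adding a holomorphic quadratic differential to a Bers metric amounts to a translation in the Bers embedding.

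We give a simpler proof of this result. The original one has three ingredients:
\begin{itemize}
\item a computation with a Codazzi tensor, showing that the curvature does not change;
\item two theorems of \cite{BE22}: complex metrics of curvature $-1$ come from immersions into the space of geodesics of $\mathbb H^3$, and Bers metrics form a connected component of the positive ones;
\item the osculating map into $\PSL$ and the formula for its derivative.
\end{itemize}
We replace all three by two first-order identities for a scalar function (Lemma \ref{lem:identities}), a covering argument, and the identity theorem. The proof occupies Sections \ref{sec:schwarzian} and \ref{sec:model}. It relies only on the textbook Teichm\"uller theory recalled in Theorem \ref{thm:bers} and Section \ref{sec:background}, which also underlies the original. Sections \ref{sec:WP} and \ref{sec:balls} deduce the other two principal theorems of \cite{El23}. All four statements below are due to El Emam and keep their original letters.

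\subsection{Bers metrics and the metric model}

A discrete and faithful representation $\rho\colon\pi_1(S)\to\PSL$ is quasi-Fuchsian when its limit set is a Jordan curve. A \textbf{Bers pair} $(f,h)$ with holonomy $\rho$ consists of $\rho$-equivariant diffeomorphisms $f\colon\wS\to\Omega^+$ and $h\colon\wS\to\Omega^-$ onto the two complementary disks of this curve, with $f$ preserving and $h$ reversing the orientation.

\begin{theorem}[Bers \cite{Ber60}]\label{thm:bers}
Given complex structures $c_1$ on $S$ and $\cb$ on $\oS$, there is a Bers pair $(f,h)$ with $f$ holomorphic for $c_1$ and $h$ holomorphic for $\cb$. It is unique up to composing both maps with the same M\"obius transformation. Taking the holonomy identifies the product of Teichm\"uller spaces $\T(S)\times\T(\oS)$ biholomorphically with $\QF(S)$.
\end{theorem}

For any two smooth maps $f,h\colon\wS\to\CP$ that differ at every point, set
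\begin{equation}\label{eq:g}
g_{f,h}=-\frac{4\,df\cdot dh}{(f-h)^2}.
\end{equation}
A M\"obius map $M$ satisfies $(Mx-My)^2=M'(x)M'(y)(x-y)^2$, so $g_{Mf,Mh}=g_{f,h}$. Hence \eqref{eq:g} makes sense where $f$ or $h$ is infinite, and it descends to $S$ when the two maps are equivariant for the same representation. For the pair of Theorem \ref{thm:bers} we obtain the \textbf{Bers metric} $g=g(c_1,\cb)$, whose \textbf{holonomy} is $[g]=([c_1],[\cb])\in\QF(S)$.

Write $\HQD(c)$ for the holomorphic quadratic differentials of a complex structure $c$. With $z$ a holomorphic coordinate for $c_1$, put
\[
U_g=\bigl\{q\in\HQD(c_1)\ :\ |(g+q)(\partial_z,\partial_z)|<2\,|g(\partial_z,\partial_{\zb})|\ \text{ everywhere on }S\bigr\}.
\]
This set contains $0$, is convex by the triangle inequality, and is open because $S$ is compact. In the language of \cite{BE22,El23}, it is the set of $q$ for which $g+q$ is positive.

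\begin{alphatheorem}\label{thm:A}
Let $g=g(c_1,\cb)$ and $q\in\HQD(c_1)$.
\begin{enumerate}
\item The tensor $g+q$ is a Bers metric if and only if $q\in U_g$.
\item The map $q\mapsto[g+q]$ is a biholomorphism from $U_g$ onto an open subset of the Bers slice $\{[c_1]\}\times\T(\oS)$.
\item If $\phi_1,\phi_2$ are diffeomorphisms isotopic to the identity and $g'=g(\phi_1^*c_1,\phi_2^*\cb)$, then $[g'+\phi_1^*q]=[g+q]$ whenever both tensors are Bers metrics.
\end{enumerate}
\end{alphatheorem}

Formula \eqref{eq:g} is symmetric in $f$ and $h$. Reversing the orientation therefore gives the same theorem for $\HQD(\cb)$ and the other slice. The differentials at $0$ of the two parametrizations form the \textbf{metric model}, a complex linear isomorphism
\begin{equation}\label{eq:model}
\HQD(c_1)\oplus\HQD(\cb)\cong T_{[g]}\QF(S).
\end{equation}

\subsection{The effect on the Schwarzian}

A \textbf{developing map} for a complex structure $c$ is a locally biholomorphic map $f\colon(\wS,c)\to\CP$ that is equivariant for some representation into $\PSL$. Its Schwarzian $\Schw(f)$ lies in $\HQD(c)$. A \textbf{pair over $c$} is a developing map $f$ together with a smooth map $h\colon\wS\to\CP$ that is equivariant for the same representation and nowhere equal to $f$. The non-degenerate tensors $g_{f,h}$ arising in this way are the upper-projective hyperbolic metrics of \cite{El23}. They include the Bers metrics.

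\begin{alphatheorem}\label{thm:B}
Let $(f,h)$ be a pair over $c$ with $g=g_{f,h}$ non-degenerate, and let $q\in\HQD(c)$. Then $g+q$ is non-degenerate and equals $g_{\hat f,\hat h}$ for some pair $(\hat f,\hat h)$ over $c$. Every such pair satisfies $\Schw(\hat f)=\Schw(f)-\frac12q$. In other words, $\Schw_+(g):=\Schw(f)$ is well defined and
\[
\Schw_+(g+q)=\Schw_+(g)-\tfrac12\,q .
\]
In particular, this holds for the Schwarzians of the Bers pairs when $g=g(c,\cb)$ and $g+q$ are Bers metrics.
\end{alphatheorem}

By the same symmetry one gets the lower-projective version, for $\Schw_-(g):=\Schw(h)$.

The formulas behind the proof have a long history. Identity \eqref{eq:riccati} is the classical Riccati, or Miura, relation between affine and projective connections. With $v=A/2$ it turns the inequality defining $U_g$ into the one in Ahlfors' extension criterion \cite{Ahl74}. Formula \eqref{eq:hhat} is the extension formula of Ahlfors--Weill \cite{AW62} and Ahlfors \cite{Ahl63}, and it yields the same map as the osculating construction in \cite{El23}, credited there to a referee. Through the reflection $h\circ f^{-1}$, Theorem \ref{thm:A}(1) is close to the univalence criteria on quasidisks of \cite{Ahl63,EN88,Sug02}, where holomorphic dependence on a parameter is a familiar tool. We use none of these criteria, and we never have to glue two maps along the limit set. More recently, El Emam and Sagman have related these deformations to opers and complex harmonic maps \cite[Theorem D]{ES25}, \cite[Theorem 1.1]{ES26}. What shortens the argument here is that Ahlfors' auxiliary function can be read off from the metric, and is visibly the same for $g$ and for $g+q$.

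\subsection{The Weil--Petersson metric}

Let $z$ and $\zeta$ be holomorphic coordinates for $c_1$ and $\cb$. Write $g=g(c_1,\cb)=\varrho\,dz\,d\zeta$, with area form $dA_g=\frac i2\varrho\,dz\wedge d\zeta$. On the space \eqref{eq:model}, define
\[
\inner{\tau,\tau'}_g=\frac18\int_S\operatorname{tr}(g^{-1}\tau\,g^{-1}\tau')\,dA_g .
\]

\begin{alphatheorem}\label{thm:C}
The form $\inner{\cdot,\cdot}_g$ on $T_{[g]}\QF(S)$ depends only on $[g]$. It is non-degenerate, holomorphic on $\QF(S)$, and invariant under the mapping class group. On the Fuchsian locus it restricts to the Weil--Petersson metric.
\end{alphatheorem}

A holomorphic extension of the Weil--Petersson metric was constructed earlier by Loustau and Sanders \cite{LS17}. That the form above is the differential of the Bers embedding is shown in the last section of \cite{El23}. We prove this first, which makes the isotopy computation and the adapted frames of \cite[Section 5]{El23} unnecessary.

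\subsection{Balls in the Bers embedding}

Let $g_0$ be the hyperbolic metric of $c_1$, and let $\|q\|=\max_S|q/g_0|$.

\begin{alphatheorem}\label{thm:D}
For $g=g(c_1,\cb)$, the image of the Bers embedding in $\HQD(c_1)$ contains the open ball with centre $\Schw_+(g)$ and radius
\[
R=\frac12\min_S\left(\Bigl(1-\Bigl|\frac{\partial_z\zeta}{\partial_{\zb}\zeta}\Bigr|\Bigr)\Bigl|\frac{dA_g}{dA_{g_0}}\Bigr|\right)>0 .
\]
\end{alphatheorem}

For $g=g_0$ this is the radius $\frac12$ of \cite{AW62}. See \cite{Sug02} for bounds of this kind on general quasidisks.

\section{Background and notation}\label{sec:background}

We do not distinguish tensors on $S$ from their lifts to $\wS$. Given a complex structure $c$, we let $z$ be a biholomorphism from $(\wS,c)$ to the upper half-plane, and a prime on a map denotes $\partial_z$. Facts (F1)--(F4) below are classical; see \cite{Dum09} for the first, and \cite{AB60} and \cite[Chapters 4, 6, 7]{IT92} for the others.

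\subsection{The Schwarzian derivative}

For a developing map $f$, set $\{f,z\}=(f''/f')'-\frac12(f''/f')^2$ and $\Schw(f)=\{f,z\}\,dz^2$. Composing $f$ with a M\"obius map does not change it.
\begin{itemize}
\item[(F1)] The Schwarzians of the developing maps for $c$ are exactly the elements of $\HQD(c)$.
\end{itemize}

\subsection{Beltrami coefficients and the Bers embedding}\label{sec:beltrami}

Let $(f,h)$ be a Bers pair for $(c_1,\cb)$, normalized so that the limit set contains $0,1,\infty$. A smooth Beltrami coefficient $\nu$ on $(\oS,\cb)$ with $\|\nu\|_\infty<1$ defines a complex structure $\cb^{\,\nu}$, whose $(1,0)$-forms are the multiples of $d\zeta+\nu\,d\overline\zeta$. Carry $\nu$ to $\Omega^-$ by $h$ and extend it by zero. Let $W^\nu$ be the quasiconformal homeomorphism of $\CP$ with this coefficient that fixes $0,1,\infty$.
\begin{itemize}
\item[(F2)] The pair $(W^\nu\circ f,W^\nu\circ h)$ is a Bers pair for $(c_1,\cb^{\,\nu})$. The point $W^\nu(x)$ is jointly continuous in $(\nu,x)$ and holomorphic in $\nu$, for the $L^\infty$ norm. On small harmonic Beltrami coefficients, $\nu\mapsto[\cb^{\,\nu}]$ is a chart of $\T(\oS)$.
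\item[(F3)] The \textbf{Bers embedding} $\beta_{c_1}\colon\T(\oS)\to\HQD(c_1)$, $[\cb]\mapsto\Schw(f)$, is well defined, holomorphic and injective. Since the dimensions agree, it is a biholomorphism onto an open set.
\end{itemize}
If $\phi$ is isotopic to the identity, then $(f\circ\phi,h)$ is a Bers pair for $(\phi^*c_1,\cb)$, where $\phi$ is lifted so as to commute with $\pi_1(S)$. Thus
\begin{equation}\label{eq:natural}
\beta_{\phi^*c_1}=\phi^*\circ\beta_{c_1}.
\end{equation}
The last fact is needed only for Theorem \ref{thm:C}.
\begin{itemize}
\item[(F4)] Tangent vectors to $\T(S)$ at $[c]$ are represented by Beltrami differentials $\mu$. The pairing $q(\mu)=\frac i2\int_S\varphi\mu\,dz\wedge d\zb$, for $q=\varphi\,dz^2$, identifies $\HQD(c)$ with the cotangent space. If $g_0$ is the hyperbolic metric, every tangent vector has a harmonic representative $\overline q/g_0$, and its squared Weil--Petersson norm is $q(\overline q/g_0)$.
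\end{itemize}

\subsection{Factoring the metric}

If $(f,h)$ is a pair over $c$, $g=g_{f,h}$ and $q=\varphi\,dz^2$, then
\[
g=dz\cdot\theta,\qquad g+q=dz\cdot(\theta+\varphi\,dz),\qquad\text{where}\quad\theta=-\frac{4f'\,dh}{(f-h)^2}.
\]
The tensor $g$ is non-degenerate exactly when $dz\wedge\theta$ vanishes nowhere. A covector $a\,dz+b\,d\zb$ is an orientation-reversing isomorphism onto $\C$ exactly when $|a|<|b|$. So, for a Bers metric,
\begin{equation}\label{eq:U}
q\in U_g\iff\theta+\varphi\,dz\ \text{ is an orientation-reversing isomorphism at every point.}
\end{equation}

\begin{remark}\label{rmk:factors}
Let $(F,H)$ be a Bers pair with $g_{F,H}=dz\cdot\eta$, where $z$ is an orientation-preserving coordinate. The linear factors of a quadratic form are unique up to order and scalars, and $dH$ reverses the orientation. Hence $dF$ is a multiple of $dz$, and $dH$ is a multiple of $\eta$. The two complex structures of a Bers metric are therefore read off from its two factors.
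\end{remark}

\section{The Schwarzian of a pair}\label{sec:schwarzian}

Let $f\colon(\wS,c)\to\CP$ be locally biholomorphic, and let $h\colon\wS\to\CP$ be smooth and nowhere equal to $f$. Define
\begin{equation}\label{eq:A}
A=A_{f,h}=\frac{f''}{f'}-\frac{2f'}{f-h}.
\end{equation}
Its value at $p$ is that of $(Mf)''/(Mf)'$ for $M(x)=1/(x-h(p))$. Any other M\"obius map sending $h(p)$ to $\infty$ differs from $M$ by an affine map, and so gives the same value. It follows that $A$ is unchanged when $f$ and $h$ are composed with the same M\"obius map. In particular, $A$ is a smooth complex-valued function on all of $\wS$.

\begin{lemma}\label{lem:identities}
Write $g_{f,h}=dz\cdot\theta$. Then
\begin{align}
d\theta&=A\,dz\wedge\theta,\label{eq:dtheta}\\
dA-\tfrac12A^2\,dz&=\{f,z\}\,dz+\tfrac12\,\theta.\label{eq:riccati}
\end{align}
\end{lemma}

\begin{proof}
By M\"obius invariance, we may assume that $f$ and $h$ are finite near the point considered. Put $N=f''/f'$ and $u=f'/(f-h)$, so that $A=N-2u$. The logarithmic differential of $f'/(f-h)^2$ is $A\,dz$ plus a multiple of $dh$, which gives \eqref{eq:dtheta}. Next, $du=(Nu-u^2)\,dz-\frac14\theta$, so
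\[
dA=(N'-2Nu+2u^2)\,dz+\tfrac12\theta=\bigl(N'-\tfrac12N^2+\tfrac12A^2\bigr)\,dz+\tfrac12\theta .\qedhere
\]
\end{proof}

Multiplying \eqref{eq:riccati} by $2\,dz$ shows that, for two pairs over $c$,
\begin{equation}\label{eq:key}
A_{\hat f,\hat h}=A_{f,h}\quad\Longrightarrow\quad g_{\hat f,\hat h}+2\,\Schw(\hat f)=g_{f,h}+2\,\Schw(f).
\end{equation}

\begin{lemma}\label{lem:partner}
Let $(f,h)$ be a pair over $c$, and let $A=A_{f,h}$. Every developing map $\hat f$ for $c$ belongs to a pair $(\hat f,\hat h)$ with $A_{\hat f,\hat h}=A$, given by
\begin{equation}\label{eq:hhat}
\hat h=\hat f-\frac{2(\hat f')^2}{\hat f''-A\hat f'} .
\end{equation}
\end{lemma}

\begin{proof}
In any affine chart in which $\hat f$ is finite, \eqref{eq:hhat} is the only solution of $A_{\hat f,\hat h}=A$. As $\hat f'\neq0$, it defines a smooth map to $\CP$ that is nowhere equal to $\hat f$.

It remains to check equivariance. Let $\gamma\in\pi_1(S)$, and let $M$ be the M\"obius map with $\hat f\gamma=M\hat f$. By the chain rule, $A_{f\gamma,h\gamma}=(A\circ\gamma)\gamma'+\gamma''/\gamma'$, and the same holds for $(\hat f,\hat h)$. The equivariance of $(f,h)$ and M\"obius invariance now give
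\[
A_{M\hat f,\hat h\gamma}=A_{f\gamma,h\gamma}=A=A_{M\hat f,M\hat h}.
\]
By uniqueness of the solution, $\hat h\gamma=M\hat h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By (F1) there is a developing map $\hat f$ with $\Schw(\hat f)=\Schw(f)-\frac12q$. Lemma \ref{lem:partner} and \eqref{eq:key} provide a pair with $g_{\hat f,\hat h}=g+q$.

Now let $(\hat f,\hat h)$ be any pair over $c$ with $g_{\hat f,\hat h}=g+q$, that is, with $\hat\theta=\theta+\varphi\,dz$. Then $dz\wedge\hat\theta=dz\wedge\theta$ vanishes nowhere, so $g+q$ is non-degenerate. Also $d\hat\theta=d\theta$, because $\varphi$ is holomorphic. Hence $A_{\hat f,\hat h}=A_{f,h}$ by \eqref{eq:dtheta}, and \eqref{eq:key} gives $\Schw(\hat f)=\Schw(f)-\frac12q$. Finally, if $g+q$ is a Bers metric, its Bers pair is a pair over $c$ by Remark \ref{rmk:factors}.
\end{proof}

\begin{remark}
Curvature plays no role in our proofs, but it is easy to recover. For non-degenerate $g=dz\cdot\theta$, equation \eqref{eq:dtheta} says that $A\,dz$ is the Levi-Civita connection form in the coframe $(dz,\theta)$. The curvature $K$ is then given by the structure equation $d(A\,dz)=\frac K2\,dz\wedge\theta$ (see \cite[Section 2.2]{ES26}), and \eqref{eq:riccati} yields $K=-1$.
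\end{remark}

\section{The metric model for $T\QF(S)$}\label{sec:model}

\begin{proof}[Proof of Theorem \ref{thm:A}]
If $g+q$ is a Bers metric, then $q\in U_g$ by Remark \ref{rmk:factors} and \eqref{eq:U}. For the converse, let $(f,h)$ be the Bers pair of $g$, normalized as in Section \ref{sec:beltrami}, and let $A=A_{f,h}$. With this normalization, all the Bers pairs in (F2) take values in $\C$.

\smallskip
\noindent\emph{Step 1: $g+q$ is a Bers metric for small $q$.}
Let $q\in U_g$ be small. By (F2) and (F3), there is a smooth Beltrami coefficient $\mu(q)$, tending to $0$ with $q$, such that the maps $W_q=W^{\mu(q)}$ and $f_q=W_q\circ f$ satisfy
\[
\Schw(f_q)=\Schw(f)-\tfrac12q .
\]
The holonomy $\rho_q$ of $f_q$ is quasi-Fuchsian, with disks $W_q(\Omega^\pm)$. Let $h_q$ be the map that Lemma \ref{lem:partner} attaches to $f_q$. By \eqref{eq:key} we have $g_{f_q,h_q}=g+q$, so it suffices to show that $h_q$ is an orientation-reversing diffeomorphism onto $W_q(\Omega^-)$.

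Choose a compact set $D\subset\wS$ that projects onto $S$. As $q\to0$, the maps $W_q$ and their inverses tend to the identity uniformly on $\CP$. So the holomorphic functions $f_q$ and their derivatives tend to those of $f$ locally uniformly, and \eqref{eq:hhat} shows that $h_q\to h$ uniformly on $D$. Since $h(D)$ is a compact subset of $\Omega^-$, we get $W_q^{-1}(h_q(D))\subset\Omega^-$ for small $q$. By equivariance, $h_q(\wS)\subset W_q(\Omega^-)$.

The differential $dh_q$ is a non-zero multiple of $\theta+\varphi\,dz$, so $h_q$ is an orientation-reversing local diffeomorphism by \eqref{eq:U}. It descends to a local diffeomorphism $S\to W_q(\Omega^-)/\rho_q(\pi_1(S))$, which is a covering because $S$ is compact. Its lift $h_q$ to the universal covers is therefore a diffeomorphism.

\smallskip
\noindent\emph{Step 2: $g+q$ is a Bers metric for all $q\in U_g$.}
Write $\theta=\varrho\,d\zeta$. For $q\in U_g$, the form $\theta+\varphi\,dz$ has the same orientation as $d\zeta$. It is thus a non-zero multiple of $d\zeta+\nu(q)\,d\overline\zeta$, where
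\[
\nu(q)=\frac{\varphi\,\partial_{\overline\zeta}z}{\varrho+\varphi\,\partial_\zeta z},\qquad|\nu(q)|<1 .
\]
As $S$ is compact, $\nu$ is a holomorphic map from $U_g$ to the unit ball of $L^\infty$. Consider the Bers pair $(F_q,H_q)=(W^{\nu(q)}\circ f,W^{\nu(q)}\circ h)$. We claim that
\begin{equation}\label{eq:continue}
A_{F_q,H_q}=A\qquad\text{and}\qquad\Schw(F_q)=\Schw(f)-\tfrac12q .
\end{equation}
For small $q$, the Bers pairs $(F_q,H_q)$ and $(f_q,h_q)$ induce the same two complex structures. By Theorem \ref{thm:bers} they differ by a M\"obius map, so \eqref{eq:continue} holds. At a fixed point of $\wS$, the values of $H_q$, of $F_q$ and of the $z$-derivatives of $F_q$ are holomorphic in $q\in U_g$, by (F2) and Cauchy's formula. Since $U_g$ is connected, the identity theorem gives \eqref{eq:continue} on all of $U_g$. By \eqref{eq:key}, $g+q$ is the Bers metric $g_{F_q,H_q}$. This proves (1).

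\smallskip
The second equation in \eqref{eq:continue} now reads
\begin{equation}\label{eq:translation}
[g+q]=\Bigl([c_1],\ \beta_{c_1}^{-1}\bigl(\beta_{c_1}([\cb])-\tfrac12q\bigr)\Bigr),\qquad q\in U_g .
\end{equation}
Assertion (2) follows from this formula and (F3). Assertion (3) follows from it and \eqref{eq:natural}.
\end{proof}

\section{Extending the Weil--Petersson metric}\label{sec:WP}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $q_1=\varphi\,dz^2\in\HQD(c_1)$ and $q_2=\psi\,d\zeta^2\in\HQD(\cb)$. In the coframe $(dz,d\zeta)$ we have
$g^{-1}(q_1+q_2)=\frac2\varrho\left(\begin{smallmatrix}0&\psi\\ \varphi&0\end{smallmatrix}\right)$.
Hence both summands of \eqref{eq:model} are isotropic, and
\begin{equation}\label{eq:integral}
\inner{q_1,q_2}_g=\frac i4\int_S\frac{\varphi\psi}{\varrho}\,dz\wedge d\zeta .
\end{equation}

Let $(X,0)$ and $(0,Y)$ be the velocities at $t=0$ of $[g+tq_2]$ and $[g+tq_1]$. By \eqref{eq:translation}, $d\beta_{c_1}(Y)=-\frac12q_1$. Since $g+tq_2=(\varrho\,dz+t\psi\,d\zeta)\cdot d\zeta$, the first complex structure of this metric has Beltrami coefficient $t\psi\,\partial_{\zb}\zeta/(\varrho+t\psi\,\partial_z\zeta)$. So $X$ is represented by $\psi\,\partial_{\zb}\zeta/\varrho$, and \eqref{eq:integral} equals $\frac12q_1(X)$. The integral is unchanged if we exchange the two complex structures and reverse the orientation. Therefore
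\begin{equation}\label{eq:reciprocity}
\inner{(X,0),(0,Y)}_g=-\bigl(d\beta_{c_1}(Y)\bigr)(X)=-\bigl(d\beta_{\cb}(X)\bigr)(Y),
\end{equation}
where $\beta_{\cb}\colon\T(S)\to\HQD(\cb)$ is the other Bers embedding.

By \eqref{eq:natural}, the middle term depends only on $[g]$, $X$ and $Y$. By (F3) and (F4), it is a non-degenerate pairing. Let $(x,y)$ be holomorphic product coordinates on $\T(S)\times\T(\oS)$. The coefficient $\inner{\partial_{x_j},\partial_{y_k}}$ is holomorphic in $y$ by the middle term of \eqref{eq:reciprocity}, and holomorphic in $x$ by the last term. By Hartogs' theorem it is holomorphic. Invariance under the mapping class group holds because pull-back by an orientation-preserving diffeomorphism preserves \eqref{eq:integral} and commutes with the deformations $g+tq_k$.

At a Fuchsian point, take $g=g_0$, $\zeta=\zb$ and $q_2=\overline{q_1}$. Then $X$ is represented by $\overline{q_1}/g_0$ and $Y$ by its conjugate, so $(X,Y)$ is the general tangent vector to the Fuchsian locus. Its square is $2\inner{q_1,\overline{q_1}}_g=q_1(\overline{q_1}/g_0)$, which is the squared Weil--Petersson norm of $X$.
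\end{proof}

\begin{remark}
The second equality in \eqref{eq:reciprocity} is McMullen's quasi-Fuchsian reciprocity \cite{McM00}. Deriving it from the symmetry of \eqref{eq:integral}, and checking holomorphicity one slice at a time, are both ideas from \cite{El23}.
\end{remark}

\section{The radius estimate}\label{sec:balls}

\begin{proof}[Proof of Theorem \ref{thm:D}]
Write $g_0=\varrho_0\,dz\,d\zb$ and $\theta=\varrho\,d\zeta=a\,dz+b\,d\zb$. Then $2R=\min_S(|b|-|a|)/\varrho_0>0$. If $q=\varphi\,dz^2$ has $\|q\|<R$, then $|a-2\varphi|<|b|$ everywhere, so $-2q\in U_g$. By \eqref{eq:translation}, $\Schw_+(g)+q$ lies in the image of $\beta_{c_1}$.
\end{proof}

\end{document}
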